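\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\dv}{\,\upsilon_{\g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mreg}{M_{\mathrm{reg}}}

\title[A short proof of symmetric criticality for SRFs]{A short proof of the Principle of Symmetric Criticality for singular Riemannian foliations}
\author{Claude}
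\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandrino, Cavenaghi, Corro and Inagaki extended Palais' Principle of Symmetric Criticality to integral operators on $W^{1,p}(M)$, where $M$ is compact and carries an orbit-like singular Riemannian foliation adapted to variational problems (AVP). We give a short proof of their theorem. The average over a Lie groupoid is replaced by an orthogonal projection in $L^2$, which preserves smoothness because it commutes with the Euclidean Laplacian of the fibers of a tubular neighborhood. We then show that the theorem holds, with the same space of basic functions, for every AVP foliation. A variant for linearized basic functions, which those authors proposed for the same purpose, is false as stated. We give a counterexample and a corrected statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

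When a compact Lie group $G$ acts by isometries on a compact Riemannian manifold $(M,\g)$, one can find critical points of a $G$-invariant $C^1$ functional $J\colon W^{1,p}(M)\to\R$ by working only with $G$-invariant functions. This is Palais' Principle of Symmetric Criticality \cite{Palais}. Let us recall why it holds. If $b_0$ is invariant, then $\dd J(b_0)$ takes the same value on a test function and on its average over $G$. So if $\dd J(b_0)$ vanishes on invariant functions, it vanishes.

Alexandrino, Cavenaghi, Corro and Inagaki \cite{ACCI} obtained such a principle when the orbits are replaced by the leaves of a \emph{singular Riemannian foliation} (SRF). This is a partition $\F$ of $M$ into connected submanifolds, whose tangent spaces are spanned by smooth vector fields tangent to all leaves, such that a geodesic orthogonal to one leaf is orthogonal to every leaf that it meets. Our goal is a short proof of their result. We begin with their definitions.

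Throughout, $M$ is compact and connected, the leaves are closed, $1\le p<\infty$, and $\upsilon_\g$ is the Riemannian density. Leaves of maximal dimension are called \emph{regular}. A function is \emph{basic} if it is constant on each leaf, and $W^{1,p}(M)^{\F}$ is the closure in $W^{1,p}(M)$ of the smooth basic functions. A \emph{tube} around a leaf $B$ is a tubular neighborhood $U=\mathrm{Tub}_\delta(B)$. The normal exponential map identifies it with the open $\delta$-disc bundle of the normal bundle $\pi\colon E\to B$.

\begin{definition}[Orbit-like foliations]
A vector field on a tube $U$ is \emph{linearized} if it is tangent to the leaves and invariant under the homotheties $e\mapsto\lambda e$, $0<\lambda\le1$. The orbits of the linearized fields form the \emph{linearized foliation} $\F^\ell$ of $U$. It refines $\F|_U$ and has $B$ as a leaf. The foliation $\F$ is \emph{orbit-like} if $\F^\ell=\F|_U$ on a small tube around each leaf.
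\end{definition}

\begin{definition}[AVP, {\cite[Definition 1.4]{ACCI}}]\label{def:avp}
An \emph{AVP system} on a tube $U$ is a family $\C$ of complete linearized vector fields, with the leaves of $\F^\ell$ as orbits, whose flows preserve
\begin{enumerate}[(a)]
\item the normal distribution of the regular leaves of $\F$;
\item the density $\upsilon_\g$.
\end{enumerate}
We call $U$, together with $\C$, an \emph{AVP tube}. The foliation $\F$ is \emph{AVP} if every leaf has an AVP tube around it.
\end{definition}

The following is the main theorem of \cite{ACCI}.

\begin{theorem}[{\cite[Theorem 1.7]{ACCI}}]\label{thm:main}
Let $\F$ be an orbit-like AVP foliation on $(M,\g)$, and let $J\colon W^{1,p}(M)\to\R$ be of class $C^1$. Suppose that for every smooth basic function $b$ there are continuous basic functions $\Lag_1(b)$ and $\Lag_2(b)$ with
\begin{equation}\label{eq:dJ}
\dd J(b)w=\int_M\big(\Lag_1(b)\,\g(\nabla b,\nabla w)+\Lag_2(b)\,w\big)\dv,\qquad w\in C^\infty(M).
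\end{equation}
If $b_0\in W^{1,p}(M)^\F$ and $\dd J(b_0)$ vanishes on $W^{1,p}(M)^\F$, then $\dd J(b_0)=0$.
\end{theorem}

The difficulty is that no compact group is available to average over. The proof in \cite{ACCI}, which develops \cite{AC}, builds a Lie groupoid from the frame bundle of $E$ and averages over its source fibers. It then compares $\upsilon_\g$ with the density of an adapted Sasaki metric, and approximates the average by Riemann sums. For $p=2$ that paper also has an argument based on the Riesz representation theorem. For the Yamabe energy, see also \cite{CFP}.

The closest other work is that of Lytchak and Radeschi \cite[Section 3]{LR}, which follows Park and Richardson \cite{PR}. For an SRF with basic mean curvature, they show that the leafwise average commutes with basic horizontal derivatives and with the Laplacian of $M$ on the principal stratum. They extend the average across the other strata by a covering argument, a Lipschitz estimate and a removable singularity theorem, and get smoothness by bootstrapping. Once one checks that AVP foliations have basic mean curvature, their results give another route to Theorem \ref{thm:main}.

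We also use an $L^2$ projection and a bootstrap, but with a different Laplacian. The Euclidean Laplacian of the fibers of $E$ commutes with the linearized flows on the whole tube, singular leaves included. Hence it commutes with the projection onto the flow-invariant functions. It is not elliptic, but invariant functions are constant in the missing directions, and this is enough. The resulting proof needs no groupoid, auxiliary metric, mean curvature or removal of singularities, and it quotes no lemma of \cite{ACCI} or \cite{LR}.

With one more argument, which follows the strategy of \cite{LR}, the orbit-like hypothesis can be removed.

\begin{theorem}\label{thm:general}
Theorem \ref{thm:main} holds for every AVP foliation, whether or not it is orbit-like.
\end{theorem}

\begin{remark}
In \cite[Theorems 3.4 and 3.5]{ACCI} the orbit-like hypothesis is dropped in a different way, by passing to the larger space of \emph{linearized basic} functions. That variant is false as stated, already for the energy $\int(|\nabla u|^2-\lambda u^2)$ on a round sphere (Example \ref{ex}). Our proof establishes it under two further conditions, which the argument of \cite{ACCI} uses implicitly (Proposition \ref{prop:corrected}). In the applications to Kirchhoff problems in \cite[Section 7]{ACCI}, Theorem \ref{thm:general} can be used in its place.
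\end{remark}

\subsection*{This paper is organized as follows}
Section \ref{sec:review} collects the background. In Section \ref{sec:principle} we deduce Theorem \ref{thm:main} from two statements that are proved in Section \ref{sec:average}. A reader interested only in Theorem \ref{thm:main} can stop there. Section \ref{sec:general} proves Theorem \ref{thm:general}, and Section \ref{sec:linearized} deals with linearized basic functions.

\section{Review: a few facts about linearized flows}\label{sec:review}

Besides the density of the open set $\Mreg$ of regular leaves \cite[Chapter 6]{Molino}, we use two classical results.
\begin{itemize}
\item \emph{The orbit theorem} \cite{Sussmann}. Let $\Gamma$ be the group generated by the flows of a family $\C$ of complete vector fields. Each orbit of $\Gamma$ is an immersed submanifold, whose tangent spaces are spanned by the fields $\gamma_*X$ with $\gamma\in\Gamma$ and $X\in\C$.
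\item \emph{Interior elliptic regularity} \cite[Chapter 6]{Folland}. If $D$ is a second order elliptic operator with smooth coefficients, $u$ is a distribution and $Du\in W^{k,2}_{\mathrm{loc}}$, then $u\in W^{k+2,2}_{\mathrm{loc}}$.
\end{itemize}

Let $U$ be an AVP tube around $B$, and let $\Gamma$ be the group generated by the flows of its system $\C$. The radial geodesics from $B$ are orthogonal to all leaves, so $|e|=\mathrm{dist}(e,B)$ is constant along the leaves. Hence $U$ is a union of leaves, and $\C$ restricts to an AVP system on any thinner tube. The next lemma is well known, see \cite{MR}.

\begin{lemma}\label{lem:flows}
\begin{enumerate}[(a)]
\item Every $\gamma\in\Gamma$ maps fibers of $\pi$ to fibers of $\pi$ by linear isometries.
\item For each $e\in U$ there are vector fields $Z_1,\dots,Z_m$ on $U$, with flows in $\Gamma$, such that the vectors $\dd\pi(Z_i(e))$ form a basis of $T_{\pi(e)}B$.
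\end{enumerate}
\end{lemma}

\begin{proof}
We have $\gamma(\lambda e)=\lambda\gamma(e)$ for $0<\lambda\le 1$. Letting $\lambda\to0$ gives $\gamma\circ\pi=\pi\circ\gamma$. Differentiating at $\lambda=0$ shows that $\gamma$ is linear on each fiber. It preserves $|e|$ because it preserves each leaf. This proves (a).

Since $B$ is an orbit, there are fields $Z_i$ of the form $\gamma_*X$ whose values at $\pi(e)$ form a basis of $T_{\pi(e)}B$. The flow of $\gamma_*X$ is $\gamma\circ \mathsf{e}^{tX}\circ\gamma^{-1}\in\Gamma$. It commutes with $\pi$, so $\dd\pi(Z_i(e))=Z_i(\pi(e))$.
\end{proof}

\section{The principle of symmetric criticality}\label{sec:principle}

Let $U$ and $\Gamma$ be as above. By Definition \ref{def:avp}(b), $\Gamma$ acts orthogonally on $L^2(U)=L^2(U,\upsilon_\g)$. Let $L^2(U)^\Gamma$ be the closed subspace of invariant functions, and let
\[
P\colon L^2(U)\to L^2(U)^\Gamma
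\]
be the orthogonal projection. A linear differential operator $D$ on $U$ with smooth coefficients is \emph{invariant} if $D(u\circ\gamma)=(Du)\circ\gamma$ for all smooth $u$ and all $\gamma\in\Gamma$. The following two statements are proved in Section \ref{sec:average}.

\begin{lemma}\label{lem:gradient}
If $b$ is a smooth basic function, then $\Gamma$ preserves the vector field $\nabla b$ on $U$.
\end{lemma}

\begin{proposition}\label{prop:average}
If $w\in C_c^\infty(U)$, then $Pw\in C_c^\infty(U)$, and $D(Pw)=P(Dw)$ for every invariant operator $D$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be an AVP tube, let $w\in C_c^\infty(U)$, and let $b$ be a smooth basic function. By Lemma \ref{lem:gradient}, the operator $Du=\g(\nabla b,\nabla u)$ is invariant. The functions $\Lag_k=\Lag_k(b)$ are bounded and basic, so they lie in $L^2(U)^\Gamma$. Therefore Proposition \ref{prop:average} gives
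\begin{equation}\label{eq:key}
\begin{split}
\dd J(b)(Pw)&=\int_U\big(\Lag_1\,P(Dw)+\Lag_2\,Pw\big)\dv\\
&=\int_U\big(\Lag_1\,Dw+\Lag_2\,w\big)\dv=\dd J(b)w.
\end{split}
\end{equation}
Since $P$ does not depend on $b$ and $\dd J$ is continuous, we may let $b\to b_0$ to get $\dd J(b_0)(Pw)=\dd J(b_0)w$.

Now take $U$ so thin that $\F^\ell=\F|_U$. Then the orbits of $\Gamma$ are the leaves in $U$, so $Pw$, extended by zero, is a smooth basic function on $M$. Hence $\dd J(b_0)w=\dd J(b_0)(Pw)=0$.

Finitely many such tubes cover $M$. By a partition of unity, $\dd J(b_0)$ vanishes on $C^\infty(M)$, which is dense in $W^{1,p}(M)$.
\end{proof}

\section{AVP foliations and the average operator}\label{sec:average}

\subsection{Invariance of basic gradients}
Lemma \ref{lem:gradient} also appears in the proof of \cite[Lemma 4.1]{ACCI}. Here is a direct argument.

\begin{proof}[Proof of Lemma \ref{lem:gradient}]
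Put $Y=\nabla b$ and let $X\in\C$. It suffices to show that $[X,Y]=0$ on the dense set $U\cap\Mreg$. There $Y$ is normal to the leaves, and hence so is $[X,Y]$, by Definition \ref{def:avp}(a).

Let $z$ be a vector normal to a leaf. The field $X$ stays orthogonal to the geodesic with initial velocity $z$, so $\g(\nabla_zX,z)=0$. By polarization, $\g(\nabla_zX,Y)+\g(\nabla_YX,z)=0$. The symmetry of the Hessian of $b$ and the identity $\g(X,Y)=0$ now give
\[
\g(\nabla_XY,z)=\g(\nabla_zY,X)=-\g(Y,\nabla_zX)=\g(\nabla_YX,z).
\]
Thus $[X,Y]$ is orthogonal to every normal vector, and so it is zero.
\end{proof}

\subsection{The average operator}
Step 1 below is the usual Hilbert space argument of ergodic theory, cf.\ \cite{AB}.

\begin{proof}[Proof of Proposition \ref{prop:average}]
\textbf{Step 1:} \emph{$D(Pw)=P(Dw)$ as distributions.}
The graph
\[
G=\{(u,v)\in L^2(U)\oplus L^2(U): Du=v\text{ as distributions}\}
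\]
is closed and invariant under the diagonal action of $\Gamma$, which is orthogonal. Hence the orthogonal projection $Q$ onto $G$ commutes with $\Gamma$, and so preserves the fixed space $L^2(U)^\Gamma\oplus L^2(U)^\Gamma$. Being self-adjoint, $Q$ commutes with the projection $P\oplus P$ onto this space. Therefore $P\oplus P$ preserves $G$. Since $(w,Dw)\in G$, we get $(Pw,PDw)\in G$.

\textbf{Step 2:} \emph{$Pw$ has compact support.}
Choose a function $\chi\in C_c^\infty(U)$ of $|e|$ alone with $\chi w=w$. Multiplication by $\chi$ is an invariant operator, so $Pw=\chi Pw$.

\textbf{Step 3:} \emph{$Pw$ is smooth.}
Let $\Delta_E$ be the Euclidean Laplacian along the fibers of $\pi$, that is, $\sum_j\partial^2/\partial y_j^2$ in orthonormal fiber coordinates. It is invariant by Lemma \ref{lem:flows}(a). Given $e\in U$, take $Z_1,\dots,Z_m$ as in Lemma \ref{lem:flows}(b). These fields and the $\partial/\partial y_j$ span $T_eU$, so $\Delta_E+\sum_iZ_i^2$ is elliptic near $e$. The flow of $Z_i$ fixes $Pw$, so $Z_i(Pw)=0$ as a distribution. By Step 1,
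\[
\Big(\Delta_E+\sum_iZ_i^2\Big)Pw=P(\Delta_Ew).
\]
Note that $\Delta_Ew\in C_c^\infty(U)$. So if $P$ maps $C_c^\infty(U)$ into $W^{k,2}_{\mathrm{loc}}(U)$, then by elliptic regularity it maps $C_c^\infty(U)$ into $W^{k+2,2}_{\mathrm{loc}}(U)$. Starting from $k=0$, we conclude that $Pw$ is smooth.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{AVP foliations that are not orbit-like}\label{sec:general}

In this section $\F$ is any AVP foliation. We average only around regular leaves, and then pass to the limit. This needs one more standard fact. The compact set $M\setminus\Mreg$ is a finite union of submanifolds of codimension at least two \cite[Section 6.2]{Molino}. Such a set has zero $2$-capacity, and therefore \cite[Chapter 2]{HKM}
\begin{equation}\label{eq:dense}
C_c^\infty(\Mreg)\text{ is dense in }W^{1,2}(M).
\end{equation}

Let $\A_0$ be the space of basic functions in $C_c^\infty(\Mreg)$, and let $\Pi$ be the orthogonal projection of $L^2(M)$ onto the closure of $\A_0$. We write $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_1$ for the inner products of $L^2(M)$ and $W^{1,2}(M)$, and $\Delta=\operatorname{div}\nabla$. Item (b) below is a case of \cite[Lemma 3.2 and Theorem 3.3]{LR}; we prove it to stay self-contained.

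\begin{proposition}\label{prop:global}
\begin{enumerate}[(a)]
\item If $U$ is an AVP tube around a regular leaf and $w\in C_c^\infty(U)$, then $\Pi w=Pw$.
\item If $w\in C^\infty(M)$, then $\Pi w$ is smooth and basic, and $\Delta\Pi w=\Pi\Delta w$.
\item The operator $\Pi$ is bounded on $W^{1,2}(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{Tubes around regular leaves.}
Let $U$ be an AVP tube around a regular leaf $B$. By Lemma \ref{lem:flows}(b), each orbit of $\Gamma$ has dimension at least $\dim B$. So the leaf containing it is regular, and the orbit is open in that leaf. Leaves are connected, hence $U\subset\Mreg$ and the orbits are the leaves in $U$.

For $w\in C_c^\infty(U)$, Proposition \ref{prop:average} now gives $Pw\in\A_0$. Also $w-Pw$ is orthogonal to $\A_0$, because elements of $\A_0$ are invariant on $U$. This proves (a). By a partition of unity, $\Pi$ maps $C_c^\infty(\Mreg)$ into $\A_0$.

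\textbf{Step 2:} \emph{$\Pi$ is also an orthogonal projection in $W^{1,2}(M)$.}
Let $a\in\A_0$. On each tube of Step 1, the group $\Gamma$ preserves $\nabla a$ and $\upsilon_\g$, hence also $\Delta a$. Thus $\Delta a\in\A_0$. For $w\in C_c^\infty(\Mreg)$ it follows that
\[
\langle w-\Pi w,a\rangle_1=\langle w-\Pi w,(1-\Delta)a\rangle=0 .
\]
So on $C_c^\infty(\Mreg)$, the operator $\Pi$ agrees with the $\langle\cdot,\cdot\rangle_1$-orthogonal projection onto the $W^{1,2}$-closure of $\A_0$. By \eqref{eq:dense}, they agree on $W^{1,2}(M)$. This proves (c).

\textbf{Step 3:} \emph{Smoothness.}
We now know that $\Pi$ is self-adjoint for both inner products. For $u,w\in C^\infty(M)$,
\[
\langle\Pi w,u\rangle_1=\langle w,\Pi u\rangle_1=\langle(1-\Delta)w,\Pi u\rangle=\langle\Pi(1-\Delta)w,u\rangle .
\]
Hence $\Delta\Pi w=\Pi\Delta w$ as distributions, and the induction in the proof of Proposition \ref{prop:average} shows that $\Pi w$ is smooth. As a $W^{1,2}$-limit of basic functions, $\Pi w$ is annihilated by every vector field tangent to the leaves. So it is basic.
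\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix a smooth basic function $b$. Equation \eqref{eq:key} was proved for every AVP tube. With Proposition \ref{prop:global}(a) and a partition of unity, it gives
\[
\dd J(b)(\Pi w)=\dd J(b)w
\]
for $w\in C_c^\infty(\Mreg)$. The integral in \eqref{eq:dJ} has bounded coefficients, so it is continuous in $w$ for the $W^{1,2}$-norm, whatever $p$ is. By \eqref{eq:dense} and Proposition \ref{prop:global}(b),(c), the identity extends to all $w\in C^\infty(M)$. Letting $b\to b_0$ in $W^{1,p}(M)$, we obtain $\dd J(b_0)w=\dd J(b_0)(\Pi w)=0$, since $\Pi w$ is smooth and basic.
\end{proof}

\section{Linearized basic functions}\label{sec:linearized}

Fix a finite cover of $M$ by AVP tubes $U_i$, with groups $\Gamma_i$. Following \cite[Definition 3.1]{ACCI}, a function on $M$ is \emph{linearized basic} if its restriction to each $U_i$ is $\Gamma_i$-invariant. Let $\A$ be the space of smooth linearized basic functions, and $\overline{\A}$ its closure in $W^{1,p}(M)$. The assertion of \cite[Theorem 3.4]{ACCI}, and of \cite[Theorem 3.5]{ACCI} for $p=2$, is the following.

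\begin{quote}
$(*)$ Let $J\colon W^{1,p}(M)\to\R$ be of class $C^1$ and satisfy \eqref{eq:dJ} for all $b\in\A$, with $\Lag_1(b),\Lag_2(b)$ continuous and linearized basic. If $b_0\in\overline\A$ and $\dd J(b_0)$ vanishes on $\overline\A$, then $\dd J(b_0)=0$.
\end{quote}

\subsection{A corrected statement}

\begin{proposition}\label{prop:corrected}
Statement $(*)$ holds if, for every $i$:
\begin{enumerate}[(i)]
\item each $\Gamma_i$-invariant function in $C_c^\infty(U_i)$, extended by zero, belongs to $\A$;
\item $\Gamma_i$ preserves $\nabla b$ for each $b\in\A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w\in C_c^\infty(U_i)$. By (ii) and Proposition \ref{prop:average}, the computation \eqref{eq:key} is valid for all $b\in\A$. By continuity, $\dd J(b_0)w=\dd J(b_0)(Pw)$. This is zero because $Pw\in\A$ by (i). A partition of unity finishes the proof.
\end{proof}

Both conditions hold when $\F^\ell=\F$ on every $U_i$. In \cite{ACCI}, condition (i) is used in the proofs of Lemma 3.3 and Theorem 3.4. Condition (ii) is used in Lemma 4.1, where the gradient of a linearized basic function is taken to be normal to the leaves of $\F$.

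\subsection{A counterexample}

\begin{proposition}\label{prop:fail}
Suppose that one of the $U_i$ is a tube around a regular leaf, and that some function in $\A$ is not basic. Then $(*)$ fails for $p=2$ and
\[
J_\lambda(u)=\frac12\int_M\big(|\nabla u|^2-\lambda u^2\big)\dv
\]
with a suitable $\lambda\in\R$.
\end{proposition}

\begin{proof}
The functional $J_\lambda$ satisfies \eqref{eq:dJ} with $\Lag_1(b)=1$ and $\Lag_2(b)=-\lambda b$. Since $\overline\A$ embeds compactly in $L^2(M)$, the spectral theorem gives a Hilbert basis $\{\phi_j\}$ of $\overline\A$ and numbers $\lambda_j$ such that $\dd J_{\lambda_j}(\phi_j)$ vanishes on $\overline\A$.

Suppose that $(*)$ holds for every $J_\lambda$. Then $\phi_j$ is a smooth solution of $\Delta\phi_j+\lambda_j\phi_j=0$. By Proposition \ref{prop:global}(b), so is $\psi_j=\phi_j-\Pi\phi_j$. Let $U_i$ be a tube around a regular leaf, and $w\in C_c^\infty(U_i)$. Since $\phi_j$ is invariant on $U_i$, Proposition \ref{prop:global}(a) gives
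\[
\langle\psi_j,w\rangle=\langle\phi_j,w-Pw\rangle=0 .
\]
Thus $\psi_j$ vanishes on $U_i$. An eigenfunction of $\Delta$ on a connected manifold that vanishes on a non-empty open set is zero \cite{Aronszajn}. So $\Pi\phi_j=\phi_j$ for all $j$, and $\Pi$ is the identity on $\overline\A$. Then every function in $\A$ is basic, a contradiction.
\end{proof}

\begin{example}\label{ex}
Take a family of isoparametric hypersurfaces of $\mathbb S^n$ that are not orbits of a group of isometries \cite{OT,FKM}. With its two focal submanifolds, it forms an SRF of $\mathbb S^n$. We use one property of its leaves $L$. The eigenvalues of the shape operator $A_\xi$ are constant as $\xi$ ranges over a unit normal field, if $L$ is a hypersurface, or over all unit normals, if $L$ is focal \cite{Munzner}.

Let $M=\mathbb S^{n+1}$, with the round metric $\dd s^2+\sin^2\!s\,\g_{\mathbb S^n}$. Let $\F$ be the suspended SRF, whose leaves are the two poles and the sets $\{s\}\times L$. We first check that $\F$ is AVP.

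\emph{The poles.} Let $K$ be the identity component of the compact group of orthogonal maps of $\R^{n+1}$ that preserve each $L$. Linearized flows at a pole are linear isometries, so the linearized fields are exactly the Killing fields of $K$. They form an AVP system.

\emph{The leaves $B=\{s_0\}\times L$.} Let $N$ be the normal bundle of $L$ in $\mathbb S^n$, of rank $k$. Near $B$, write $(s,\eta)$ for the point $(s,\exp\eta)$, where $\eta\in N$. Consider the following fields on $N$, extended independently of $s$:
\begin{itemize}
\item the horizontal lifts, for the normal connection, of the divergence-free fields on $L$;
\item the fields given by skew-symmetric endomorphisms of $N$.
\end{itemize}
Their flows are automorphisms of the Euclidean bundle $N$ that cover volume-preserving maps of $L$. Their orbits are the components of the sets where $s$ and $|\eta|$ are constant, and these are the leaves near $B$.

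The flows preserve the normal distribution of the regular leaves, which is spanned by $\partial_s$ and the radial direction of $N$. For $\eta=t\xi$ with $|\xi|=1$, the density is
\[
\upsilon_\g=\sin^n\!s\,\Big(\frac{\sin t}{t}\Big)^{k-1}\det(\cos t\,I-\sin t\,A_\xi)\;\dd s\,\dd\eta\,\upsilon_L .
\]
The coefficient is constant along the leaves, so the flows preserve $\upsilon_\g$. Finally, each geodesic normal to $B$ lies in a great $2$-sphere through the poles. So the normal exponential map of $B$ has the form $a\partial_s+\eta\mapsto\big(s(a,|\eta|),\,\theta(a,|\eta|)\,\eta\big)$. It commutes with the flows, which are therefore linear in the tube coordinates. Hence our fields form an AVP system.

\emph{The cover.} Let $U_1=\{s<\delta\}$ be a small ball around the north pole. Cover $M\setminus U_1$ by finitely many AVP tubes of radius less than $\delta/2$ around leaves in $M\setminus U_1$, at least one of them regular. These tubes miss $\{s<\delta/2\}$.

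The compact group $K$ is not transitive on the hypersurfaces, so some smooth $K$-invariant function $f$ on $\mathbb S^n$ is non-constant on one of them. For $0\ne\chi\in C_c^\infty\big((0,\delta/2)\big)$, the function $\chi(s)f$ is invariant on $U_1$ and vanishes on the other tubes. Thus it belongs to $\A$ and is not basic. By Proposition \ref{prop:fail}, statement $(*)$ fails for this cover.

Replacing $M$ and each leaf by its product with a circle gives an example in which all leaves have positive dimension.
\end{example}

\end{document}
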